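\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Av}{\operatorname{Av}}
\newcommand{\ExtendMax}{\textnormal{\textsc{ExtendMax}}}
\newcommand{\FPCSP}{\textnormal{\textsc{FPCSP}}}
\newcommand{\Bs}{B^{\ast}}

\title{Four Short Patterns Make\\ Insert-Maximum Extension NP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a finite set $B$ of permutation patterns. In the \emph{insert-maximum
extension problem} we are given a permutation and a number $k$, and must decide
whether $k$ new maxima can be added so that the result avoids $B$. Bodirsky and
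Elsheikh proved that this problem is NP-complete for a certain set of $55$
patterns of length up to $191$. We give a short proof of their theorem that
needs only four patterns: $4675321$, $687321495$, $876543219$, and the
decreasing permutation of length $12$.

The reduction is from Independent Set. We draw the adjacency matrix of a
suitably ordered graph below a diagonal of points, in such a way that the largest
number of maxima that can be inserted equals the independence number of the
graph.
\end{abstract}

\paragraph*{Disclosure of AI assistance.}
The construction and the text were produced by the AI model Claude. No proof
relies on a computation, and the proofs have not been checked by machine.

\section{Introduction}

A permutation \emph{avoids} a pattern $\beta$ if none of its subsequences is
ordered like $\beta$. We write $\Av(B)$ for the class of permutations that avoid
all patterns in a set $B$. Every member of $\Av(B)$ can be built inside the
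class by inserting its entries from the smallest to the largest. To list the
members of a given length in this way without running into dead ends, one wants
to know how far a partly built permutation can still grow.

Bodirsky and Elsheikh~\cite{BE} formalized this question as the problem
$\ExtendMax_B$. The set $B$ is fixed, the input is a permutation $\rho$ and an
integer $k\ge0$, and the answer is Yes if some permutation in $\Av(B)$ arises
from $\rho$ by adding $k$ new maxima. The superscripts $\mathrm{un}$ and
$\mathrm{bin}$ indicate a unary and a binary encoding of $k$. Their main
hardness theorem~\cite[Theorem~1.2]{BE} provides a set of $55$ patterns, of
length at most $191$, for which both versions are NP-complete.

\subsection{Results}

We prove this theorem with a much smaller forbidden set.

\begin{theorem}\label{thm:main}
Let $\Bs=\{\beta_1,\beta_2,\beta_3,\beta_4\}$, where
\[
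\begin{aligned}
\beta_1&=12\;11\;10\;9\;8\;7\;6\;5\;4\;3\;2\;1, &\qquad
\beta_2&=8\;7\;6\;5\;4\;3\;2\;1\;9,\\
\beta_3&=4\;6\;7\;5\;3\;2\;1, &
\beta_4&=6\;8\;7\;3\;2\;1\;4\;9\;5.
\end{aligned}
\]
Then $\ExtendMax^{\mathrm{un}}_{\Bs}$ and $\ExtendMax^{\mathrm{bin}}_{\Bs}$ are
NP-complete.
\end{theorem}

To obtain the statement of~\cite{BE} with exactly $55$ patterns, add to $\Bs$
any $51$ of the $120$ permutations of length $17$ that begin with
$12,11,\dots,1$. They contain $\beta_1$, so the class does not change.

In the reduction, the diagonal entries of the starting permutation cut the plane
into vertical strips, one for each vertex of a graph. Inserting a maximum into a
strip selects that vertex. The patterns $\beta_1$ and $\beta_2$ close the two
ends of the permutation, and $\beta_1$ also makes the inserted entries increase.
The pattern $\beta_3$ allows one insertion per strip, and $\beta_4$ forbids the
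selection of two adjacent vertices. We use only two outside results: the
Erd\H{o}s--Szekeres theorem and the NP-hardness of Independent Set.

\subsection{Related work}

The proof in~\cite[Section~7 and Appendix~A]{BE} reduces from monotone
NAE-3SAT. It stores bits in blocks placed along an increasing oscillation, and
routes them through a sequence of stable binary partitions, an idea that it
credits to Jel\'inek, Opler, and Valtr~\cite{JOV}. Its gadgets are recognized
with the help of eight simple permutations whose properties are verified by
computer. Most of its patterns serve to close gaps that should receive no
insertion.

Several ideas below are taken from~\cite{BE}: the oscillation along the
diagonal, the use of one pattern to order the inserted entries and of another to
bound their number, the encoding of a connection by heights at one end and
positions at the other, and the use of decreasing subsequences to exclude false
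occurrences. The argument for membership in NP and the deduction of
Corollary~\ref{cor:consequences} are also theirs.

Two changes make the proof short. First, \emph{every} gap of a strip selects the
same vertex, so gaps need to be closed only at the two ends, and no Boolean
gadgets are needed. Second, the entries that encode edges form just two
increasing sequences. A decreasing triple therefore suffices to recognize the
diagonal, and takes the place of all the simple permutations.

Our preprocessing of the graph is a variant of standard constructions. It
produces a layout with two queues in the sense of Heath and Rosenberg~\cite{HR},
as Dujmovi\'c and Wood~\cite{DW} do for a subdivision of any graph. It controls
the independence number by the parity of paths, as in Poljak's subdivision
argument~\cite{Poljak}. We prove the version that we need.

\section{Point sets and extensions}

We view a permutation as a finite set of points in the plane. The first
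coordinate of a point is its \emph{position} and the second is its
\emph{height}. Any finite set with distinct positions and distinct heights
determines a permutation: read the ranks of the heights from left to right. An
\emph{occurrence} of $\beta$ is a subset that determines $\beta$. We list
sequences of points from left to right.

An \emph{extension} of $\rho$ of \emph{depth} $k$ is a permutation in $\Av(B)$
obtained by adding $k$ \emph{inserted points} above all points of $\rho$. Thus
$\ExtendMax_B$ asks for an extension of depth $k$. Deleting inserted points from
an extension gives extensions of all smaller depths. For $\rho\in\Av(B)$, let
$d_B(\rho)$ be the supremum of the depths of its extensions.

We write $[N]=\{1,\dots,N\}$. Graphs are simple, their vertices are integers,
and an edge $uv$ is always written with $u<v$; it \emph{starts} at $u$. The
largest size of an independent set of $G$ is $\alpha(G)$. Deciding whether
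$\alpha(G)\ge k$ is NP-hard, since this is the clique problem for the complement
of $G$~\cite{Karp}.

\section{A bound on the target depth}

For completeness we include the argument of~\cite[Section~4]{BE} that deals with
binary targets. The Erd\H{o}s--Szekeres theorem~\cite{ES} states that any
sequence of more than $(s-1)^2$ distinct numbers has a monotone subsequence of
length $s$.

\begin{lemma}\label{lem:np}
If all patterns in $B$ have length at most $s$, where $s\ge1$, then
$\ExtendMax_B^{\mathrm{un}}$ and $\ExtendMax_B^{\mathrm{bin}}$ are in NP.
\end{lemma}

\begin{proof}
Let $K=(s-1)^2(|\rho|+1)+1$, and suppose that $\rho$ has an extension of depth
$K$. One of the $|\rho|+1$ gaps of $\rho$ then holds more than $(s-1)^2$
inserted points, and $s$ of these form a monotone run. Keep only $\rho$ and this
run. An occurrence of a pattern from $B$ uses at most $s$ points, so lengthening
the run within its gap creates none. Hence $\rho$ has extensions of all depths.

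We may therefore replace $k$ by $\min(k,K)$ without changing the answer. Now
guess the extension, and test all of its subsets of size at most $s$.
\end{proof}

\section{NP-completeness for four patterns}

From now on the forbidden set is $\Bs$. We first bring the input graph into a
convenient form $H$. We then construct a permutation $\rho_H$ and prove that
$d_{\Bs}(\rho_H)=\alpha(H)$.

\subsection{Routing the edges}

A \emph{strict queue} is a set of edges that can be listed as
$u_1v_1,\dots,u_tv_t$ with $u_1<\dots<u_t$ and $v_1<\dots<v_t$. A graph on $[N]$
is \emph{routed} if $N$ is odd, all odd vertices are isolated, and the edges can
be partitioned into two strict queues. In a routed graph, at most two edges
start at each vertex, and every edge $uv$ satisfies $u+2\le v\le N-1$.

\begin{lemma}\label{lem:routing}
From a graph $G$ one can compute in polynomial time a routed graph $H$ and an
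integer $c\ge0$ such that $\alpha(H)=\alpha(G)+c$.
\end{lemma}

\begin{proof}
Let $G$ have vertex set $[n]$ and edges $s_1t_1,\dots,s_mt_m$. Put
$N=2(2m+1)n+1$. The even numbers in $[N]$ are the numbers
$\langle i,w\rangle:=2(in+w)$ with $0\le i\le 2m$ and $w\in[n]$; we call $i$ the
\emph{layer}. Let $H$ be the graph on $[N]$ with the edges
\[
\langle i,w\rangle\langle i+1,w\rangle\quad(0\le i<2m,\ w\in[n])
\qquad\text{and}\qquad
\langle 2j,s_j\rangle\langle 2j,t_j\rangle\quad(1\le j\le m).
\]
Edges of the first kind all have the form $\{u,u+2n\}$, and each edge of the
second kind lies in a layer of its own. So each kind forms a strict queue, and
$H$ is routed.

For each $w$, the vertices $\langle 0,w\rangle,\dots,\langle 2m,w\rangle$ form a
path. An independent set of $H$ has at most $m+1$ vertices on this path, and it
has $m+1$ only if it takes exactly those in even layers. By the edges of the
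second kind, the vertices $w$ for which this happens are independent in $G$.
Counting also the $(N+1)/2$ isolated odd vertices, we get
$\alpha(H)\le\alpha(G)+c$ for $c=mn+(N+1)/2$.

To attain this bound, let $J$ be a largest independent set of $G$. Take the even
layers of the path of each $w\in J$, the odd layers of all other paths, and the
isolated odd vertices.
\end{proof}

\subsection{The starting permutation}

Fix a routed graph $H$ on $[N]$. For $0\le v\le N$, \emph{column $v$} consists
of the points with position in $(v,v+1)$, and \emph{row $v$} consists of the
points with height in $(v-1,v)$.

\begin{definition}\label{def:rho}
The permutation $\rho_H$ consists of the following points, chosen with distinct
positions and distinct heights (see Figure~\ref{fig:rho}).
\begin{enumerate}[label=(D\arabic*)]
\item For $0\le v\le N+1$, the \emph{post} $p_v=(v,v)$.
\item For $0\le v\le N$, the \emph{tail} $T_v$, a decreasing sequence of three
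      points in the box $(v+1,\,v+1.2)\times(v-1,\,v-0.5)$.
\item For each edge $uv$, an increasing pair $\ell_{uv},r_{uv}$ of
      \emph{edge points} with heights in $(u-0.5,\,u)$. The position of
      $\ell_{uv}$ is in $(v-0.4,\,v)$, and that of $r_{uv}$ is in
      $(v+1.2,\,v+1.4)$. If $uv$ and $uv'$ are edges with $v<v'$, then both
      points of $uv'$ are placed lower than both points of $uv$.
\item A decreasing sequence of seven \emph{guards} $z_1,\dots,z_7$ above height
      $N+1$. The position of $z_1$ is $0.5$, and the positions of
      $z_2,\dots,z_7$ are in $(N+0.5,\,N+1)$.
\end{enumerate}
\end{definition}

Any choice that obeys these rules will do, and one can clearly be computed in
polynomial time. Posts, tail points and edge points are called \emph{low}.
Guards and inserted points are called \emph{high}; they lie above all low
points. Since no edge point is to the right of position $N+0.4$, the last ten
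points of $\rho_H$ form the decreasing sequence
\[
D:=z_2,\dots,z_7,\;p_{N+1},\;T_N .
\]

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=1.75cm,y=0.72cm,every node/.style={font=\small}]
  \fill[black!6] (2,-1.1) rectangle (3,9.1);
  \fill[black!6] (4,-1.1) rectangle (5,9.1);
  \fill[orange!25,opacity=0.6] (-0.3,1) rectangle (6.5,2);
  \node[anchor=west] at (6.5,1.5) {row $2$};
  \foreach \v in {0,...,6} {
    \draw[black!25] (\v,-1.1)--(\v,9.1);
    \fill (\v,\v) circle[radius=2pt];
    \node[above left] at (\v,\v) {$p_{\v}$};}
  \foreach \v in {0,...,5} {
    \fill ({\v+1.05},{\v-0.57}) circle[radius=1.3pt];
    \fill ({\v+1.11},{\v-0.73}) circle[radius=1.3pt];
    \fill ({\v+1.17},{\v-0.89}) circle[radius=1.3pt];
    \node[anchor=west] at ({\v+1.18},{\v-0.7}) {$T_{\v}$};
    \node[font=\scriptsize] at ({\v+0.5},-1.5) {column $\v$};}
  \fill[orange!80!black] (3.8,1.62) circle[radius=2pt];
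  \fill[orange!80!black] (5.3,1.87) circle[radius=2pt];
  \node[below] at (3.8,1.55) {$\ell_{24}$};
  \node[below] at (5.3,1.78) {$r_{24}$};
  \fill[blue!65!black] (0.5,7.75) circle[radius=2pt];
  \node[below] at (0.5,7.7) {$z_1$};
  \foreach \i in {0,...,5}
    {\fill[blue!65!black] ({5.58+0.07*\i},{7.45-0.19*\i}) circle[radius=1.3pt];}
  \node[left] at (5.58,7.45) {$z_2$};
  \node[right] at (6.0,6.55) {$z_7$};
  \draw[red!75!black,thick] (2.5,8.2) circle[radius=2.5pt];
  \draw[red!75!black,thick] (4.5,8.7) circle[radius=2.5pt];
  \node[below] at (2.5,8.1) {$x$};
  \node[below] at (4.5,8.6) {$y$};
\end{tikzpicture}
\caption{The solid points form $\rho_H$ for $N=5$ and the single edge $24$. If
$x$ and $y$ are inserted, then $p_2,x,p_3,T_2,\ell_{24},y,r_{24}$ is an
occurrence of $\beta_4$.}
\label{fig:rho}
\end{figure}

\begin{lemma}[Properties of $\rho_H$]\label{lem:properties}
The low points satisfy the following.
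\begin{enumerate}[label=(\roman*)]
\item No low point is above and to the left of a post. A low point above and to
      the left of a point of $T_v$ is $p_v$, $p_{v+1}$, or a point of $T_v$.
\item The edge points form a union of two increasing sequences.
\item If two edge points in row $u$ form an increasing pair, then they are
      $\ell_{uv},r_{uv}$ for some edge $uv$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The posts lie on the diagonal, and all other low points lie below it. This
gives the first claim. Edge points in row $u$ have position greater than
$u+1.6$, so those to the left of a point of $T_v$ lie in rows $u\le v-1$. They
are lower than $T_v$, as are the posts and tails with index less than $v$. The
posts after $p_{v+1}$ and the tails after $T_v$ lie to the right of $T_v$.

(ii) and (iii) Let $uv$ and $u'v'$ be edges with $v<v'$. Then $v'\ge v+2$, so
both points of $u'v'$ are to the right of both points of $uv$. If the two edges
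are in the same strict queue, then $u<u'$, and the points of $u'v'$ are the
higher ones. So each strict queue yields an increasing sequence, proving~(ii).
If $u=u'$, then the points of $u'v'$ are the lower ones by~(D3), proving~(iii).
\end{proof}

\subsection{Extensions give independent sets}

\begin{lemma}\label{lem:upper}
Every extension of $\rho_H$ has depth at most $\alpha(H)$.
\end{lemma}

\begin{proof}
Consider an extension. No column $v$ contains an increasing pair $x,y$ of high
points, because $p_v,x,y,p_{v+1},T_v$ would be an occurrence of $\beta_3$.

Let $x$ be an inserted point. It is not to the left of $z_1$, or else $x,z_1,D$
would form $\beta_1$. It is not to the right of $p_{N+1}$, or else
$z_1,\dots,z_7,p_{N+1},x$ would form $\beta_2$. By the first paragraph, it
follows neither $z_1$ in column $0$ nor $z_2$ in column $N$. So $x$ lies in one
of the columns $1,\dots,N$, to the left of $D$.

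A decreasing pair of inserted points would now form $\beta_1$ together with $D$.
Hence the inserted points increase, and by the first paragraph they lie in
distinct columns. Finally, if $uv$ were an edge with inserted points $x$ in
column $u$ and $y$ in column $v$, then
\[
p_u,\;x,\;p_{u+1},\;T_u,\;\ell_{uv},\;y,\;r_{uv}
\]
would be an occurrence of $\beta_4$. So the columns of the inserted points form
an independent set of $H$.
\end{proof}

\subsection{No unintended occurrences}

Let $I$ be an independent set of $H$. Define $\sigma_I$ by adding to $\rho_H$
one point at position $v+0.5$ for each $v\in I$, so that the new points increase
and lie above $\rho_H$. Let $X$ be the increasing sequence formed by $z_1$ and
the new points. The other high points $z_2,\dots,z_7$ decrease, and they lie
below and to the right of all of $X$. In particular, the high points of
$\sigma_I$ avoid $132$, and no column contains an increasing pair of them.

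The following lemma locates the pattern $465321$, which is contained in both
$\beta_3$ and $\beta_4$.

\begin{lemma}[Recognizing a column]\label{lem:column}
Let $a,x,b,c_1,c_2,c_3$ be an occurrence of $465321$ in $\sigma_I$. Then there
is a $v$ such that $a=p_v$, $c_1\in T_v$, and $x$ is a high point in column $v$.
\end{lemma}

\begin{proof}
The points $a,x,b$ form $132$, so the lowest of them, $a$, is low. Hence
$c_1,c_2,c_3$ are low. By Lemma~\ref{lem:properties}(i), an edge point is never
above and to the left of a post or a tail point. So if $c_1$ were an edge point,
then $c_1,c_2,c_3$ would be three decreasing edge points, contrary to
Lemma~\ref{lem:properties}(ii). Since the low point $a$ is above and to the left
of $c_1$, Lemma~\ref{lem:properties}(i) now shows that $c_1\in T_v$ for some
$v$, and that $a$ is $p_v$, $p_{v+1}$, or a point of $T_v$.

The four points $p_{v+1},T_v$ are decreasing and consecutive in $\sigma_I$. As
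the increasing pair $a,x$ precedes $c_1$, the point $a$ is not among them. Thus
$a=p_v$. The point $b$ is higher than $p_v$ and hence not in $T_v$, so it is
$p_{v+1}$ or lies to the left of $p_{v+1}$. Therefore $x$, which lies between
$a$ and $b$, is in column $v$. Since $x$ is above and to the left of $c_1$, it
is high by Lemma~\ref{lem:properties}(i).
\end{proof}

\begin{lemma}\label{lem:lower}
The permutation $\sigma_I$ avoids $\Bs$.
\end{lemma}

\begin{proof}
\emph{The patterns $\beta_1$ and $\beta_2$.}
The points other than $z_2,\dots,z_7$ split into seven increasing sequences:
$X$, the posts, the first, the second and the third points of the tails, and two
sequences of edge points. So a decreasing sequence of length at least $8$
contains some $z_i$ with $i\ge2$. No point is above and to the right of $z_i$,
which excludes $\beta_2$. In a decreasing sequence through $z_i$, the earlier
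points are high and the later ones are in $D$. Such a sequence lies in
$X\cup D$ and has at most $1+10$ points, which excludes $\beta_1$.

\emph{The pattern $\beta_3$.}
Let $a,x,y,b,c_1,c_2,c_3$ be an occurrence. Deleting either $x$ or $y$ leaves an
occurrence of $465321$ that begins with $a$. By Lemma~\ref{lem:column}, $x$ and
$y$ are high points of the same column. They increase, which is impossible.

\emph{The pattern $\beta_4$.}
Let $a,x,b,c_1,c_2,c_3,\ell,y,r$ be an occurrence. Its first six points form
$465321$, so for some $u$ we have $a=p_u$ and $c_1\in T_u$, and $x$ is a high
point in column $u$. The heights of $\ell$ and $r$ are between those of $c_1$
and $p_u$, so both points are in row $u$. They are above and to the right of
$c_1$, hence not in $T_u$, and so they are edge points. By
Lemma~\ref{lem:properties}(iii), $\ell=\ell_{uv}$ and $r=r_{uv}$ for an edge
$uv$.

Since $0<u<N$, column $u$ contains no guard. So $x$ is an inserted point and
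$u\in I$. The point $y$ is higher than $x$, so it is inserted as well. Its
position is a half-integer in $(v-0.4,\,v+1.4)$, and therefore equals $v+0.5$.
Thus $v\in I$, contradicting the independence of $I$.
\end{proof}

\subsection{Correctness and consequences}

\begin{theorem}\label{thm:depth}
For every routed graph $H$ we have $\rho_H\in\Av(\Bs)$ and
$d_{\Bs}(\rho_H)=\alpha(H)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:lower}, $\rho_H=\sigma_\varnothing$ avoids $\Bs$, and
$\sigma_I$ is an extension of depth $|I|$ for every independent set $I$.
Lemma~\ref{lem:upper} is the matching upper bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be a graph and let $0\le k\le|V(G)|$. Compute $H$ and $c$ as in
Lemma~\ref{lem:routing}. By Theorem~\ref{thm:depth}, $\alpha(G)\ge k$ holds if
and only if $\rho_H$ has an extension of depth $k+c$. The number $k+c$ is
polynomial in the size of $G$, so the map $(G,k)\mapsto(\rho_H,k+c)$ is a
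polynomial-time reduction for either encoding. Both problems are in NP by
Lemma~\ref{lem:np}.
\end{proof}

The two applications given in~\cite{BE} carry over to $\Bs$. The second concerns
Hanika's problem $\FPCSP(B)$, which we state following~\cite[Section~7]{BE}.
Given two acyclic relations on a finite set, it asks whether they extend to
linear orders which, read as the order of heights and the order of positions,
determine a permutation in $\Av(B)$.

\begin{corollary}\label{cor:consequences}
Unless $\mathrm P=\mathrm{NP}$, the $\Bs$-avoiding extensions of a given
permutation at a given unary depth cannot be enumerated with polynomial delay.
Moreover, $\FPCSP(\Bs)$ is NP-complete.
\end{corollary}

\begin{proof}
An algorithm with polynomial delay reveals in polynomial time whether it has any
output, and so it would decide $\ExtendMax^{\mathrm{un}}_{\Bs}$. For the second
claim, membership in NP is clear. Given $\rho=\rho_1\cdots\rho_n$ and a unary
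$k$, take the set $[n+k]$ with its natural order as the first relation and the
chain $\rho_1,\dots,\rho_n$ as the second. The solutions are exactly the
extensions of $\rho$ of depth $k$.
\end{proof}

\section{Conclusion and Open Problems}

Insert-maximum extension is NP-complete for a set of four patterns of length at
most $12$. The number of patterns is within one of the best possible, unless
$\mathrm P=\mathrm{NP}$. Indeed, by~\cite[Theorem~1.1(3) and~(4)]{BE}, the
problem is in P unless $B$ contains a pattern that begins with its maximum, one
that ends with its maximum, and one whose maximum is in the interior. Apart from
trivial classes, this requires three patterns. We leave open whether three
suffice.

Our reduction, like that of~\cite{BE}, depends on choosing the starting
permutation. It does not decide whether the members of $\Av(\Bs)$ of a given
length can be enumerated with polynomial delay.

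\end{document}
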